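\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\rk}{\mathit{rank}}

\begin{document}
\pagestyle{plain}

\title{Reducing Sound Deterministic Negotiations:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Negotiations are a concurrency model whose primitive is a choice made jointly by several agents. Three reduction rules (merge, iteration, and shortcut) are known to summarize all sound deterministic negotiations, and no other deterministic ones, in polynomial time. We give a short, self-contained proof of this theorem. It rests on the observation that every atom has an outcome that brings all its parties closer to termination. For a negotiation with $K$ atoms and $L$ outcomes we need at most $K^3+KL$ rule applications.
\end{abstract}

\section{Introduction}

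In a negotiation, several agents meet and settle on one of finitely many outcomes. Esparza and Desel \cite{ED13} made this the primitive of a model of concurrency related to workflow nets \cite{Aal98}. The single meetings are called \emph{atoms}. The outcome of an atom changes the internal states of its parties and tells each of them where it may go next. If each party is always sent to exactly one atom, the negotiation is \emph{deterministic}.

The model comes with two analysis problems. The \emph{soundness} problem asks whether every atom can occur and termination always remains possible. The \emph{summarization} problem asks for a single atom with the same input/output behaviour as a given sound negotiation. Since the state space may be exponentially large, both are attacked with reduction rules that act on the negotiation itself.

The main theorem of \cite{ED14} states that three such rules reduce exactly the sound deterministic negotiations to a single atom, that polynomially many applications suffice, and that these can be found in polynomial time. The procedure given there depends on a lemma that was later retracted. Desel, Esparza, and Hoffmann \cite{DEH19} supplied a correct procedure and lowered the bound to a cubic one. Their proof treats acyclic negotiations first and then analyzes the loops and the compositional structure of cyclic ones. Esparza, Muscholl, and Walukiewicz \cite{EMW17} obtain polynomial algorithms for summarization and other analyses from a decomposition into sound subnegotiations, which is built on a theorem about the uniqueness of certain reachable markings.

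In this paper we prove the full theorem, with a cubic bound, without analyzing loops, constructing subnegotiations, or treating the acyclic case separately. We rank the atoms by the length of a shortest run from the atom to termination. The first step of such a run sends \emph{every} party to an atom of lower rank. Comparing two runs that use only these steps shows that each atom has essentially one \emph{exit}. After that, the reduction is state elimination, carried out once for each number of parties.

Several ingredients are known. Working upwards from atoms with few parties, and basing this on a uniqueness property, is the plan of \cite{DEH19,EMW17}. State elimination is the textbook translation of automata into regular expressions \cite{HMU}. Fixing one preferred outcome per atom is a device of \cite{ED14}, and corresponds to the allocations of free-choice theory \cite{DE95}. The statement of our Lemma~\ref{lem:two} is a close relative of the uniqueness theorem of \cite{EMW17}, and of the blocking theorem \cite{GHM03} and the lucency theorem \cite{Aal21} for free-choice nets. Our contribution is the rank argument, which proves this lemma in one paragraph, and the direct route from it to the theorem. No result of the cited papers is assumed.

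Sections~\ref{sec:syn} and~\ref{sec:rules} recall the model and the rules. Section~\ref{sec:compl} proves completeness, and Section~\ref{sec:cost} the polynomial bounds. The appendix contains the routine check that the rules are correct.

\section{Negotiations: Syntax and Semantics}
\label{sec:syn}

We follow \cite{ED13,ED14}, restricting the definitions to the deterministic case.

Let $A$ be a finite set of \emph{agents}, each with a nonempty set $Q_a$ of internal states. For $P\subseteq A$, a \emph{$P$-transformer} is a left-total relation on $\prod_{a\in A}Q_a$ that is the product of a relation on the components in $P$ with the identity on the other components. So transformers of disjoint sets of agents commute.\footnote{The wording of \cite{ED14} only says that states outside $P$ are not changed. They must not be read either, or the shortcut rule would not preserve summaries. We use this only in the appendix, to compare transformers.}

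\begin{definition}
An \emph{atom} $n$ consists of a nonempty set $P_n\subseteq A$ of \emph{parties}, a finite nonempty set $R_n$ of \emph{outcomes}, and a $P_n$-transformer $\delta_n(r)$ for each $r\in R_n$.

A \emph{deterministic negotiation} $\N=(N,n_0,n_f,\X)$ consists of a finite set $N$ of atoms, an \emph{initial} atom $n_0$ and a \emph{final} atom $n_f$ with $P_{n_0}=P_{n_f}=A$, and a function $\X$. For $n\in N$, $a\in P_n$, and $r\in R_n$, the value $\X(n,a,r)$ is an atom with party $a$ if $n\neq n_f$, and the symbol $\bot$ if $n=n_f$. The negotiation is \emph{atomic} if $|N|=1$.
\end{definition}

We also call the pair $(n,r)$ an outcome, and say that it \emph{sends} $a$ to $\X(n,a,r)$. Its \emph{target} is the map $a\mapsto\X(n,a,r)$ with domain $P_n$.

\subsection{Semantics}

A \emph{marking} is a map $x\colon A\to N\cup\{\bot\}$, and agent $a$ is \emph{at} $x(a)$. The initial marking $x_0$ has all agents at $n_0$, and the final marking $x_f$ has all agents at $\bot$. A marking \emph{enables} $n$ if all parties of $n$ are at $n$. Any outcome $(n,r)$ can then \emph{occur}: the parties of $n$ move according to its target, and the other agents stay where they are. An \emph{occurrence sequence} is a sequence of outcomes that can occur one after the other. A marking is \emph{reachable} if some occurrence sequence leads to it from $x_0$, and a \emph{large step} is an occurrence sequence from $x_0$ to $x_f$.

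Observe that an agent at $m$ remains there until $m$ occurs, and that $x_f$ is the only reachable marking with an agent at $\bot$.

\subsection{Soundness}

\begin{definition}
A negotiation is \emph{sound} if \emph{(a)} each atom is enabled by some reachable marking, and \emph{(b)} $x_f$ can be reached from each reachable marking.
\end{definition}

By (b), every reachable marking other than $x_f$ enables an atom. Atomic negotiations are sound. As in \cite{ED14}, SDN stands for ``sound deterministic negotiation''.

The transformer of an occurrence sequence is the composition of the transformers of its outcomes. The \emph{summary transformer} of $r\in R_{n_f}$ is the union of the transformers of all large steps ending with $(n_f,r)$. Two negotiations are \emph{equivalent} if both are unsound, or both are sound and have the same final outcomes with the same summary transformers. A \emph{summary} of $\N$ is an atomic negotiation equivalent to $\N$.

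\section{Reduction Rules}
\label{sec:rules}

An outcome $(n,r)$ \emph{unconditionally enables} an atom $m$ if $P_m\subseteq P_n$ and it sends all parties of $m$ to $m$. If $m=n$, the outcome is a \emph{self-loop}. The rules of \cite{ED14} are as follows.

\begin{definition}[Merge rule]

\noindent\textbf{Guard:} Two distinct outcomes $r,s$ of an atom $n\neq n_f$ have the same target.

\noindent\textbf{Action:} Replace them by one outcome with that target and with transformer $\delta_n(r)\cup\delta_n(s)$.
\end{definition}

\begin{definition}[Iteration rule]

\noindent\textbf{Guard:} An atom $n$ has a self-loop $r$ and at least one other outcome.

\noindent\textbf{Action:} Delete $r$, and give each other outcome $s$ of $n$ the transformer $\delta_n(r)^*\,\delta_n(s)$.
\end{definition}

\begin{definition}[Shortcut rule]

\noindent\textbf{Guard:} An outcome $(n,r)$ unconditionally enables an atom $m\neq n$.

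\noindent\textbf{Action:} Replace $r$ by a fresh outcome $r_s$ for each $s\in R_m$, with transformer $\delta_n(r)\,\delta_m(s)$ and
\[
\X(n,a,r_s)=
\begin{cases}
\X(m,a,s) & \text{if } a\in P_m,\\
\X(n,a,r) & \text{if } a\in P_n\setminus P_m.
\end{cases}
\]
Then remove $m$ if $m\neq n_0$ and no outcome sends an agent to $m$.
\end{definition}

A shortcut with $m=n_f$ produces a negotiation only if $r$ is the sole outcome of $n$ and $n_f$ gets removed, so we allow it only in this situation. The atom $n$ then becomes the final atom, and $r_s$ inherits the name $s$.

\begin{theorem}[\cite{ED13,ED14}]
\label{thm:correct}
Each rule transforms a deterministic negotiation into an equivalent deterministic negotiation.
\end{theorem}

The proof, which only reorders independent occurrences, is in the appendix.

\section{Completeness}
\label{sec:compl}

The proof has three parts. We first rank the atoms of an SDN. We then use the ranks to show that all exits of an atom have the same target. Finally, we reduce the atoms in order of their number of parties.

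\subsection{Ranks}

The \emph{rank} of an atom $n$ of an SDN is the least length of an occurrence sequence that starts with an outcome of $n$ and leads from some reachable marking to $x_f$. Soundness guarantees that there is such a sequence. Fix a shortest one, and call its first outcome the \emph{preferred} outcome of $n$.

\begin{lemma}
\label{lem:rank}
In an SDN, the preferred outcome of an atom $n\neq n_f$ sends every party of $n$ to an atom of lower rank than $n$.
\end{lemma}
\begin{proof}
Let $\sigma$ be the sequence fixed for $n$, and suppose that its first outcome sends $a$ to $m$. Since $a$ ends at $\bot$, the atom $m$ occurs later in $\sigma$. So a proper suffix of $\sigma$ starts with an outcome of $m$ and leads from a reachable marking to $x_f$. Hence $\rk(m)<\rk(n)$. \qed
\end{proof}

In particular, a preferred outcome is never a self-loop. For $a\in P_n$, the \emph{$a$-path from $n$} is the sequence of atoms, beginning with $n$, that $a$ visits by following preferred outcomes. Ranks decrease strictly along it, so it is finite and ends with $n_f$.

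\subsection{Exits}

The next lemma is the core of the argument.

\begin{lemma}
\label{lem:two}
Let $x$ and $y$ be distinct, reachable, non-final markings of an SDN. Then one of them enables an atom $m$ such that $x(a)\neq y(a)$ for all $a\in P_m$.
\end{lemma}
\begin{proof}
Starting at $x$, let enabled atoms occur with their preferred outcomes for as long as possible. Every agent $a$ advances along the $a$-path from $x(a)$. So the sequence is finite, and by soundness it ends at $x_f$; thus every agent traverses its whole path. Let $S_x$ be the set of atoms that occur. For every agent $a$ we have:
\begin{equation}
\text{the atoms of $S_x$ with party $a$ are those on the $a$-path from $x(a)$.}
\tag{$*$}
\end{equation}
Define $S_y$ in the same way. By $(*)$, $x(a)$ is the atom of highest rank in $S_x$ with party $a$, and likewise for $y$. So $S_x\neq S_y$. By symmetry we may assume that $S_x\setminus S_y$ is nonempty. Choose an atom $m$ of maximal rank in this set.

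Let $a\in P_m$. By $(*)$, $m$ lies on the $a$-path from $x(a)$ but not on the $a$-path from $y(a)$. The first path is therefore not a suffix of the second, which means that $x(a)$ does not lie on the second. This gives $x(a)\neq y(a)$ and, again by $(*)$, $x(a)\in S_x\setminus S_y$. So $\rk(x(a))\leq\rk(m)$ by the choice of $m$. As ranks decrease strictly along the path from $x(a)$ to $m$, we get $x(a)=m$. This holds for all $a\in P_m$, so $x$ enables $m$. \qed
\end{proof}

\begin{definition}
An outcome of an atom $n\neq n_f$ is a \emph{jump to $m$} if $P_m=P_n$ and it sends all parties to $m$. It is an \emph{exit} if it unconditionally enables no atom.
\end{definition}

Whether an outcome is a jump or an exit depends only on its target. An outcome of $n\neq n_f$ that is neither must unconditionally enable an atom with fewer parties than $n$.

\begin{lemma}
\label{lem:exit}
In an SDN, all exits of an atom have the same target.
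\end{lemma}
\begin{proof}
Suppose that $n$ has two exits with different targets. Let each of them occur at one and the same reachable marking enabling $n$. This yields two distinct non-final markings that agree outside $P_n$. By Lemma~\ref{lem:two}, one of them enables an atom $m$ with $P_m\subseteq P_n$. The corresponding outcome then unconditionally enables $m$, so it is not an exit. \qed
\end{proof}

\subsection{The reduction procedure}

Let $N_k$ be the set of atoms of the current negotiation, other than $n_f$, that have exactly $k$ parties. A negotiation with $n_0=n_f$ is either atomic or unsound, so we assume $n_0\neq n_f$.

\begin{tabbing}
00\quad\=\quad\=\quad\=\kill
1\>\textbf{for} $k=1,\dots,|A|$ \textbf{do}\\
2\>\>\textbf{while} an outcome of an atom of $N_k$ unconditionally enables\\
 \>\>\>an atom with fewer than $k$ parties \textbf{do} shortcut it with that atom;\\
3\>\>merge as long as possible;\\
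4\>\>\textbf{for each} $m\in N_k\setminus\{n_0\}$ \textbf{do}\\
5\>\>\>\textbf{if} $m$ has a self-loop \textbf{then} apply the iteration rule to it;\\
6\>\>\>shortcut every jump to $m$ with $m$;\\
7\>\>\>merge as long as possible;\\
8\>\textbf{if} $n_0$ has a self-loop \textbf{then} apply the iteration rule to it;\\
9\>shortcut the outcome of $n_0$ with $n_f$.
\end{tabbing}

\noindent We call the $k$-th execution of lines 2--7 \emph{round $k$}. The procedure never computes ranks, which serve only for its analysis.

\begin{example}
Consider the SDN with agents $a,b,c$ and the following atoms besides $n_f$, where each outcome is written as its target.
\[
\begin{array}{c@{\qquad}l@{\qquad}l}
\text{atom} & \text{parties} & \text{outcomes}\\ \hline
n_0 & a,b,c & (v,v,n_f)\\
v & a,b & (u,w),\ (n_f,n_f)\\
w & a,b & (v,v),\ (n_f,n_f)\\
u & a & (u),\ (w)
\end{array}
\]
Round 1 removes the self-loop of $u$. In round 2, line 2 turns the outcome $(u,w)$ into a jump to $w$ and removes $u$. For $m=v$, the jump of $w$ is replaced by a self-loop and a second exit, and the two exits are merged. For $m=w$, the self-loop is removed and the jump of $v$ becomes an exit. So $w$ disappears, and after a merge $v$ has the single outcome $(n_f,n_f)$. Round 3 turns the outcome of $n_0$ into a jump to $n_f$, and line 9 yields the summary.
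\end{example}

By Theorem~\ref{thm:correct}, a sound input stays sound, so Lemmas~\ref{lem:rank} and~\ref{lem:exit} hold at every moment of the reduction. Let $K$ be the number of atoms of the input.

\begin{lemma}
\label{lem:round}
Suppose that round $k$ starts with an SDN in which every atom with fewer than $k$ parties has exactly one outcome. Then the round can be carried out and terminates. Moreover:
\begin{itemize}
\item[(1)] Line 2 does not increase the number of outcomes, and it applies at most $K-1$ shortcuts for each outcome that the atoms of $N_k$ have at the start.
\item[(2)] From line 3 on, every outcome of an atom of $N_k$ is a jump or an exit. At the end of the round, each of these jumps leads to $n_0$ or $n_f$.
\item[(3)] If $k<|A|$, then at the end of the round every atom with at most $k$ parties has exactly one outcome.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Take the ranks at the start of the round. An atom $m$ with fewer than $k$ parties has just one outcome. This outcome is the preferred one, and the round does not modify it. A shortcut with $m$ thus replaces one outcome by one outcome. By Lemma~\ref{lem:rank}, the new target sends the parties of $m$ to atoms of lower rank than $m$, and on the other agents it equals the old target. Now follow one outcome through its successive replacements. The rank of the atom to which it sends a given agent never increases, so the outcome is shortcut with each $m$ at most once. It is never shortcut with $n_f$.

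(2) When line 2 stops, the atoms of $N_k$ have only jumps and exits. Merges and iterations create no new targets, and shortcutting a jump to $m$ only copies the targets of the outcomes of $m$. So \emph{during lines 3--7 the set of targets of the outcomes of $N_k$ never grows}. This proves the first claim.

When the turn of $m$ comes, no merge is possible, so $m$ has at most one self-loop. By Lemma~\ref{lem:rank} it also has an outcome that is not a self-loop. Hence line 5 leaves $m$ without self-loops. Line 6 then removes all jumps to $m$, creates no new ones, and removes no atom except possibly $m$. Since the set of targets never grows, no jump to $m$ reappears during the round.

(3) If $k<|A|$, no atom of $N_k$ has a jump to $n_0$ or $n_f$, because these two have $|A|$ parties. By (2), the atoms of $N_k$ end up with exits only. By Lemma~\ref{lem:exit}, the exits of each atom have the same target, and so they have been merged into one. \qed
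\end{proof}

\begin{theorem}
\label{thm:compl}
The rules reduce a deterministic negotiation to an atomic one if and only if it is sound. For a sound input the procedure performs such a reduction, and the result is a summary.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:correct}, a negotiation that reduces to an atomic one is sound and has that atomic negotiation as a summary.

Conversely, run the procedure on an SDN. The hypothesis of Lemma~\ref{lem:round} is vacuous for $k=1$, and part (3) carries it from each round to the next. Consider the negotiation after round $|A|$. The target of an outcome of $n_0$ is a reachable non-final marking, and so it enables an atom. Hence $n_0$ has no exits, and by Lemma~\ref{lem:round}(2) all its outcomes are jumps to $n_0$ or $n_f$. No other atom can ever be enabled, so by soundness no other atom is left. Since no merge is possible, $n_0$ has at most one self-loop and, by Lemma~\ref{lem:rank}, exactly one jump to $n_f$. Lines 8 and 9 therefore produce an atomic negotiation. \qed
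\end{proof}

\section{Complexity}
\label{sec:cost}

Recall that $K$ is the number of atoms of the input, and let $L$ be its total number of outcomes.

\begin{theorem}
\label{thm:count}
On an SDN the procedure applies at most $K^3+KL$ rules, and no intermediate negotiation has more than $K^3+L$ outcomes.
\end{theorem}
\begin{proof}
Before round $k$, the outcomes of $N_k$ are affected only by merges. By Lemma~\ref{lem:round}(1), line 2 therefore applies at most $(K-1)L$ shortcuts over all rounds.

Lines 5 and 6 are executed for at most $K-2$ atoms $m$, each time when no merge is possible. So each of the other atoms has at most one jump to $m$, and the two lines apply at most $1+(K-1)=K$ rules. After line 5, $m$ has at most $K-1$ jumps and, by Lemma~\ref{lem:exit}, at most one exit. By Lemma~\ref{lem:round}(2) it has no other outcomes. Each shortcut of line 6 thus raises the number of outcomes by at most $K-1$.

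No other line raises this number, so the total increase is at most $(K-2)(K-1)^2$. This proves the second claim. Every merge lowers the number of outcomes, so there are at most $L+(K-2)(K-1)^2$ merges. Adding lines 8 and 9, the number of rule applications is at most
\[
(K-1)L+(K-2)K+L+(K-2)(K-1)^2+2 \;=\; KL+K^3-3K(K-1),
\]
which proves the first claim. \qed
\end{proof}

The procedure never inspects a transformer. We can thus store the transformers as expressions over those of the input, built from union, composition, and star, with common subexpressions shared.

\begin{theorem}
There is a polynomial-time algorithm that decides whether a deterministic negotiation is sound and, if it is, constructs a sequence of at most $K^3+KL$ rule applications reducing it to its summary.
\end{theorem}
\begin{proof}
Run the procedure. Answer ``unsound'' as soon as a prescribed rule is not applicable or one of the bounds of Theorem~\ref{thm:count} is exceeded, and also if the final result is not atomic. Otherwise answer ``sound'' and return the rules applied. The answer is correct by Theorems~\ref{thm:compl} and~\ref{thm:count}. The algorithm applies polynomially many rules to negotiations of polynomial size, and each application is found and carried out in polynomial time by comparing and copying targets. \qed
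\end{proof}

\section{Conclusions}

We have derived the completeness and the polynomial complexity of the merge, iteration, and shortcut rules from two facts about SDNs. Every non-final atom has an outcome that lowers the rank of all its parties, and all exits of an atom have the same target. The first fact implies the second and makes line 2 terminate. The second keeps the number of outcomes small, and ensures that an atom, once processed, behaves like a single step for all atoms with more parties.

Lemma~\ref{lem:two} also shows that distinct reachable markings of an SDN enable different sets of atoms. In particular, at most one reachable marking enables a given atom and no other. So the rank argument also gives a short proof of this uniqueness property from \cite{EMW17}.

\section*{Appendix}

\subsection*{Proof of Theorem~\ref{thm:correct}}

Each rule yields a deterministic negotiation by construction. For equivalence we use one observation.

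\begin{itemize}
\item[(C)] Let $x$ enable $m$, and let $\tau\,(m,s)$ be an occurrence sequence from $x$ such that $m$ does not occur in $\tau$. The parties of $m$ stay at $m$ during $\tau$, so no atom of $\tau$ shares a party with $m$. Hence $(m,s)\,\tau$ is also an occurrence sequence from $x$, with the same end marking and the same transformer.
\end{itemize}

\paragraph{Merge rule.}
The possible steps between markings do not change, and composition distributes over union.

\paragraph{Iteration rule.}
A self-loop does not change the marking, so deleting it does not affect soundness. In a large step, the atom $n$ is enabled after each occurrence of $(n,r)$ and occurs again later. Applying (C) from left to right gathers all occurrences of $(n,r)$ into blocks $(n,r)^i(n,s)$ with $s\neq r$. Conversely, any number of occurrences of $(n,r)$ can be inserted in front of an occurrence of $(n,s)$. So the summary transformers are preserved.

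\paragraph{Shortcut rule.}
Let the rule transform $\N$ into $\N'$. If $m$ is removed, then no agent can reach it any more, so the removal has no effect on the occurrence sequences from $x_0$.

An occurrence sequence of $\N'$ \emph{expands} to one of $\N$ by replacing each $(n,r_s)$ with $(n,r)(m,s)$. Conversely, call a finite occurrence sequence of $\N$ \emph{closed} if each occurrence of $(n,r)$ in it is followed at some later point by an occurrence of $m$. A closed sequence \emph{contracts} to a sequence of $\N'$: going from left to right, use (C) to move the next occurrence $(m,s)$ directly behind each $(n,r)$, and replace the pair with $(n,r_s)$. (No occurrence of $n$ is passed over, since $n$ shares a party with $m$.) Both operations preserve the end marking and the transformer. Since $m$ stays enabled after $(n,r)$ until it occurs, every sequence ending at $x_f$ is closed, and any other finite sequence can be closed by appending at most one outcome of $m$.

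It follows that $\N$ and $\N'$ have the same summary transformers, and it remains to compare their soundness.

Suppose that $\N$ satisfies (b). By expansion, a reachable marking of $\N'$ is reachable in $\N$. So some sequence of $\N$ leads from it to $x_f$, and this sequence contracts to one of $\N'$. Suppose instead that $\N'$ satisfies (b). Closing and contracting shows that each reachable marking of $\N$ leads, in at most one step, to a reachable marking of $\N'$. From there $x_f$ can be reached in $\N'$, and by expansion also in $\N$. Thus (b) holds in both negotiations or in neither.

Assume that it holds in both. Then an atom can be enabled if and only if it occurs in a large step, and for atoms other than $m$ this property is preserved by expansion and contraction. If $\N'$ satisfies (a), then so does $\N$, because there $m$ is enabled after $(n,r)$. Finally, let $\N$ satisfy (a). Only the case in which $m$ is kept and $m\neq n_0$ needs an argument. In this case some outcome of $\N'$ sends an agent to $m$. We may take it to be an outcome of an atom other than $m$, for if $(m,s)$ sends an agent to $m$, then so does $(n,r_s)$. That atom can be enabled in $\N'$, so some reachable marking of $\N'$ has an agent at $m$. By (b), $m$ can then be enabled too. \qed

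\end{document}
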